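# Cuts with Matroid Constraints, without Flow Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Independent Vertex $(s,t)$-Cut and Independent Multiway Cut, the terminals of a graph must be separated by deleting $k$ vertices that are independent in a given linear matroid. Banik, Fomin, Golovach, Inamdar, Jana and Saurabh [ESA '24] proved that both problems are fixed-parameter tractable. Their proof uses directed flow augmentation for the first problem and a further recursion over "strong separators" for the second. We prove both theorems, in their general form that outputs a representative family, by one short recursion. Its only tools are minimum cuts and representative families. It also improves the deterministic dependence on $k$ from $2^{O(k^4\log k)}$ to $2^{O(k)}$ for $(s,t)$-cuts, which answers a question of Banik et al., and to $2^{O(k\log k)}$ for multiway cuts.

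## 1 Introduction

A matroid on the vertices of a graph can express many side conditions on a solution, such as a bound on its size or a separate budget for each class of vertices. Banik et al. [1] studied how such a condition affects graph separation. A *multiway cut* for a set $T\subseteq V(G)$ of terminals is a set $Z\subseteq V(G)\setminus T$ such that no component of $G-Z$ contains two terminals. For $T=\{s,t\}$ it is called an *$(s,t)$-cut*.

> **Independent Multiway Cut**
>
> **Input:** A graph $G$, terminals $T$, a matrix representing a matroid $\mathcal M$ on $V(G)$, and an integer $k$.
>
> **Question:** Is some multiway cut for $T$ of size at most $k$ independent in $\mathcal M$?

The case $|T|=2$ is Independent Vertex $(s,t)$-Cut, and it is already NP-hard. The main result of [1] is that both problems are fixed-parameter tractable (FPT) in $k$, and that a representative family of the optimal solutions can be computed as well.

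The difficulty is that an independent cut may be much larger than a minimum cut. The proof in [1], the only one we know of, removes this gap with the directed flow augmentation theorem of Kim, Kratsch, Pilipczuk and Wahlström [5]. It passes from undirected vertex cuts to directed edge cuts, augments the flow, returns to vertex cuts, and applies a directed version of a decomposition of Feige and Mahdian [3]. More terminals are handled by a second algorithm, which repeatedly solves unconstrained Multiway Cut to find a strong separator and then branches on it.

### 1.1 Our Results and Methods

We replace all of these steps by one decomposition lemma and one recursion. This also answers the following question of [1] positively.

> **Question.** Can the independent versions of Vertex $(s,t)$-Cut and Odd Cycle Transversal be solved in time $2^{O(k)}\cdot n^{O(1)}$?

| Independent version of | Banik et al. [1] | This paper |
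|---|---|---|
| Vertex $(s,t)$-Cut | $2^{O(k^4\log k)}$ | $2^{O(k)}$ (Theorem 3) |
| Odd Cycle Transversal | $2^{O(k^4\log k)}$ | $2^{O(k)}$ (Corollary 7) |
| Multiway Cut | $2^{O(k^4\log k)}$ | $2^{O(k\log k)}$ (Theorem 9) |

*Table 1. Deterministic running times, up to polynomial factors. Our bounds also cover the randomized $2^{O(k\log k)}$ bounds stated in [1].*

The idea is as follows. Let $\lambda$ be the size of a minimum cut. Give every vertex weight 2, and then lower weights to 1 for as long as all cuts keep weight at least $2\lambda$. Each vertex that stays heavy lies in a cut of weight exactly $2\lambda$, and these cuts can be sorted into a chain. We do dynamic programming along the chain and recurse on the pieces between consecutive cuts.

The pieces contain only light vertices. As a result, the measure $2|Z|-\lambda$ of a solution $Z$ drops by at least $\lambda$ when we pass to a piece. This pays for the $2^{O(\lambda)}$ guesses on the boundary of the piece.

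**Relation to earlier work.** The closest argument is the treewidth reduction of Marx, O'Sullivan and Razgon [9, Lemma 2.4 and Claim 2.12]. They cover all minimum cuts by a chain and recurse between consecutive cuts, lowering the excess $|Z|-\lambda$ by one. We take this scheme from them, together with the exchange argument in Lemma 5(ii). Banik et al. considered treewidth reduction and set it aside, expecting a double-exponential running time. We avoid that cost by running the dynamic program inside the recursion. The new ingredient is the choice of weights, which turns a gain of one into a gain of $\lambda$.

The measure $2|Z|-\lambda$ comes from Chen, Liu and Lu [2]. Dynamic programming over colorings of a chain of small sets appears in [3], and is combined with representative families in [1].

## 2 Preliminaries

**Notation.** Graphs are undirected, and $[h]=\{1,\dots,h\}$. We use the fact that minimum-weight vertex cuts and maximum systems of disjoint paths can be found in polynomial time by maximum flow.

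**Matroids.** Throughout, $\mathcal M=(U,\mathcal I)$ is a matroid of rank $r$, represented by a matrix $R$ with $r$ rows over a field $\mathbb F$. A field operation counts as one step, and $n=|V(G)|+|U|$.

A set $Z$ *fits* $Y$ if $Z\cap Y=\emptyset$ and $Z\cup Y\in\mathcal I$. For a family $\mathcal F$ of $k$-sets, we write $\mathcal F'\subseteq^q_{\rm rep}\mathcal F$ if $\mathcal F'\subseteq\mathcal F$ and every $q$-set that fits a member of $\mathcal F$ also fits a member of $\mathcal F'$.

It is convenient to treat all sizes at once. Fix $\rho=k+q\le r$. We say that $Z$ *completes* $Y$ if $Z$ fits $Y$ and $|Z|+|Y|=\rho$. A family $\mathcal A'$ *dominates* $\mathcal A$ if every set completed by a member of $\mathcal A$ is completed by a member of $\mathcal A'$. For a family of $k$-sets, the dominating subfamilies are exactly the $q$-representative ones. Define
$$\mathcal A\bullet\mathcal B=\{Z_1\cup Z_2:\ Z_1\in\mathcal A,\ Z_2\in\mathcal B,\ Z_1\text{ fits }Z_2,\ |Z_1|+|Z_2|\le\rho\}.$$
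This product is commutative and associative, and it distributes over unions.

**Observation 1.** *Domination is transitive. If $\mathcal A'$ dominates $\mathcal A$ and $\mathcal B'$ dominates $\mathcal B$, then $\mathcal A'\cup\mathcal B'$ dominates $\mathcal A\cup\mathcal B$, and $\mathcal A'\bullet\mathcal B'$ dominates $\mathcal A\bullet\mathcal B$.*

*Proof.* Only the product needs an argument. Let $Z_1\cup Z_2\in\mathcal A\bullet\mathcal B$ complete $Y$. Then $Z_1$ completes $Z_2\cup Y$, so some $Z_1'\in\mathcal A'$ does too. Now $Z_2$ completes $Z_1'\cup Y$, so some $Z_2'\in\mathcal B'$ does too. Thus $Z_1'\cup Z_2'\in\mathcal A'\bullet\mathcal B'$ completes $Y$. ∎

As in [1], we use the standard algorithm for representative families, which goes back to Lovász [7] and Marx [8].

**Proposition 2** ([4, 6]). *Given a family $\mathcal A$ of independent sets of size at most $\rho$, one can deterministically compute, in time $|\mathcal A|\cdot2^{O(\rho)}n^{O(1)}$, a subfamily $\mathsf{reduce}(\mathcal A)$ that dominates $\mathcal A$ and has at most $\binom\rho p$ sets of each size $p$.*

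*Remark on the field.* Applied to each size separately, [4] gives this for $\rho=r$ over every field, and [6, Theorem 1.3] gives it for $\rho<r$ over finite fields and $\mathbb Q$. The method of [6] covers the remaining case as follows. Let $L=(\xi^j\eta^{ij})_{i\in[\rho],j\in[r]}$, with indeterminates $\xi,\eta$. For a set $Z$ of $\rho$ columns, the Cauchy–Binet formula gives
$$\det(LR_Z)=\sum_{I\subseteq[r],\,|I|=\rho}\xi^{\sum_{j\in I}j}\,\det(\eta^{ij})_{i\in[\rho],j\in I}\,\det R_{I,Z}.$$
The middle factors are nonzero Vandermonde determinants. If $Z$ is independent, then $R_Z$ has a unique row basis $I$ of least sum, so $\det(LR_Z)\neq0$. Hence we may apply [4] to the $\rho$-row matrix $LR$. That algorithm maps each $p$-set to its vector of $p\times p$ minors and keeps a basis of these vectors. With fraction-free elimination, it only handles bivariate polynomials of degree $2^{O(\rho)}r^{O(1)}$.

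## 3 FPT Algorithm for Independent Vertex $(s,t)$-Cut

We solve the generalized problem of [1], in which some vertices are undeletable and a representative family is required. The proof is the same for any number of terminals, so we do not restrict to two.

> **Generalized Independent Multiway Cut (GIMC)**
>
> **Input:** A graph $G$, sets $T\subseteq Q\subseteq V(G)$, a represented matroid $\mathcal M=(U,\mathcal I)$ of rank $r$ with $V(G)\setminus Q\subseteq U$, and integers $k,q\ge0$ with $k+q\le r$.
>
> **Output:** A family $\mathcal F'\subseteq^q_{\rm rep}\mathcal F(G,T,k)$ of size at most $\binom{k+q}{k}$. Here $\mathcal F(G,T,k)$ consists of the independent multiway cuts for $T$ that have size $k$ and avoid $Q$.

After renaming the vertices in $Q$, without changing $\mathcal M$, we may assume that $Q\cap U=\emptyset$. Independent sets then avoid $Q$ automatically.

**Theorem 3.** *For $h\ge2$, instances of GIMC with at most $h$ terminals can be solved deterministically in time $h^{O(k)}\cdot2^{O(q)}\cdot n^{O(1)}$.*

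Taking $h=2$ and $q=r-k$ gives the $(s,t)$-cut theorem of [1, Section 3], with a family of size at most $2^r$ and running time $2^{O(r)}n^{O(1)}$. That theorem assumes that no independent cut has size less than $k$, which makes all members of $\mathcal F(G,T,k)$ minimal. We do not need this assumption. Taking $q=0$ and trying every size up to $\min(k,r)$ solves the decision problem.

### 3.1 Decomposing along a Chain of Small Cuts

Let $H$ be a graph whose vertex set is partitioned into $A$, $B$ and $W$. In this subsection, a *cut* is a subset of $W$ that meets every path from $A$ to $B$.

**Lemma 4 (Decomposition lemma).** *Suppose that the minimum size $\lambda$ of a cut satisfies $0<\lambda<\infty$. In polynomial time one can find sets $C_1,\dots,C_m\subseteq W$, with $m\le|W|$ and union $C$, and a partition of $W\setminus C$ into possibly empty sets $W_0,\dots,W_m$, such that the following hold with $C_0=C_{m+1}=\emptyset$.*

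- *(a) Every $C_i$ has size at most $2\lambda$, and the sets $C_i$ containing any given vertex have consecutive indices.*
- *(b) Every edge of $H$ lies in one of the graphs $H_i=H[A\cup B\cup C_i\cup W_i\cup C_{i+1}]$, $0\le i\le m$.*
- *(c) Every cut $S$ satisfies $|S|+|S\cap C|\ge2\lambda$. In particular, $C\ne\emptyset$.*

*Proof.* **Choosing weights.** Give each vertex of $W$ weight 2, so that every cut has weight at least $2\lambda$. Go through the vertices $v\in W$ once, and lower the weight of $v$ to 1 if this property survives. If it does not, a minimum cut computation finds a cut that contains $v$ and has weight at most $2\lambda$ when $v$ keeps weight 2. Let $S_1,\dots,S_m$ be the cuts so found. Under the final weights, each $S_j$ still has weight at most $2\lambda$, and together they contain all vertices of weight 2.

**Sorting the cuts.** Call $x:V(H)\to\{-1,0,1\}$ a *separation* if $x=1$ on $A$, $x=-1$ on $B$, and $|x(u)-x(v)|\le1$ for every edge $uv$. The zero set of a separation is a cut. Each $S_j$ is the zero set of a separation $x_j$: in $H-S_j$, assign $1$ to the vertices reachable from $A$ and $-1$ to the others.

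At each vertex $v$, sort the values $x_1(v),\dots,x_m(v)$ into
$$y_1(v)\le y_2(v)\le\dots\le y_m(v).$$
If $u$ and $v$ are adjacent, then $x_j(u)\le x_j(v)+1$ for all $j$. Sorting preserves entrywise inequalities, so $y_i(u)\le y_i(v)+1$ for all $i$. Hence each $y_i$ is a separation. Let $C_i$ be its zero set.

Each vertex lies in as many sets $C_i$ as sets $S_j$, so the cuts $C_1,\dots,C_m$ have total weight at most $2\lambda m$. Each has weight at least $2\lambda$, and therefore exactly $2\lambda$. As the zeros in a sorted list are consecutive, (a) follows. Since $C$ contains all vertices of weight 2, a cut $S$ has weight at most $|S|+|S\cap C|$. This gives the inequality in (c), and applying it to a cut of size $\lambda$ shows that $C\neq\emptyset$.

**The pieces.** Put $y_0=-1$ and $y_{m+1}=1$ on $W$, and let
$$W_i=\{v\in W: y_i(v)=-1,\ y_{i+1}(v)=1\}.$$
These sets partition $W\setminus C$. Every vertex thus lies in some $H_i$, which proves (b) for edges with an end in $A\cup B$. A vertex $v\in W$ lies in $H_i$ exactly when $y_i(v)\le0\le y_{i+1}(v)$. For an edge $uv$ inside $W$, take the largest $i$ with $\min(y_i(u),y_i(v))=-1$. Then $y_i\le0\le y_{i+1}$ at both ends, so $uv$ lies in $H_i$. ∎

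### 3.2 A Recursive Algorithm

A *coloring* assigns to vertices colors from $\{0,1,\dots,h\}$, where $0$ stands for deletion. It is *valid* if no edge joins two different nonzero colors.

An *instance* $J=(H,\varphi)$ is a graph $H$ with a coloring $\varphi$ of some of its vertices. The other vertices are *free*, and $W$ denotes their set. A *solution* of $J$ is a set $W\cap f^{-1}(0)$, where $f$ is a valid coloring of $H$ that extends $\varphi$. Vertices precolored $0$ impose no constraint, and we delete them whenever we form an instance.

For $a\in[h]$, an *$a$-cut* is a subset of $W$ that meets every path from a vertex precolored $a$ to a vertex precolored differently. A set $Z\subseteq W$ is a solution if and only if it is an $a$-cut for all $a$. Indeed, both conditions say that no component of $H-Z$ contains two differently precolored vertices. Let $\lambda_a(J)$ be the minimum size of an $a$-cut, or $\infty$ if there is none, and put
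$$\lambda(J)=\max_{a\in[h]}\lambda_a(J).$$
Every solution has size at least $\lambda(J)$. If $\lambda(J)=0$, then every subset of $W$ is a solution.

Suppose that $\lambda=\lambda(J)$ is positive and finite. Choose $a$ with $\lambda_a(J)=\lambda$, and apply Lemma 4 with $A=\varphi^{-1}(a)$ and with $B$ the set of the other precolored vertices. For a coloring $\gamma$ whose domain includes $C_i\cup C_{i+1}$, let $J_i(\gamma)$ be the instance on $H_i$ that is precolored by $\varphi$ on $A\cup B$ and by $\gamma$ on $C_i\cup C_{i+1}$. Its set of free vertices is $W_i$.

**Lemma 5.**

*(i) The solutions of $J$ are exactly the sets $Z=\gamma^{-1}(0)\cup Z_0\cup\dots\cup Z_m$, where $\gamma$ is a coloring of $C$ and each $Z_i$ is a solution of $J_i(\gamma)$.*

*(ii) In every such expression, and for every $i$,*
$$2|Z_i|-\lambda(J_i(\gamma))\ \le\ (2|Z|-\lambda)-\lambda .$$

*Proof.* The sets $C,W_0,\dots,W_m$ partition $W$. By Lemma 4(b), a coloring of $H$ is valid if and only if it is valid on every $H_i$. This proves (i).

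For (ii), let $f$ be a valid coloring that extends $\varphi$ and $\gamma$ and has zero set $Z$. Let $S'\subseteq W_i$ be a minimum $a$-cut of $J_i(\gamma)$. We claim that $S=S'\cup(Z\setminus Z_i)$ is an $a$-cut of $J$.

Consider a path from $A$ to $B$ that avoids $Z\setminus Z_i$. Its vertices outside $W_i$ have nonzero colors under $f$. The first of them has color $a$ and the last does not. So the path has a subpath $P$ with interior in $W_i$ and ends $u,v\notin W_i$, where $f(u)=a$ and $f(v)\notin\{0,a\}$. Since $f$ is valid, $P$ is not a single edge. Hence every edge of $P$ has an end in $W_i$, and $P$ lies in $H_i$ by Lemma 4(b). Therefore $S'$ meets $P$, which proves the claim.

As $S'$ is disjoint from $C$, Lemma 4(c) gives
$$2\lambda\le|S|+|S\cap C|\le|S'|+2|Z\setminus Z_i|\le\lambda(J_i(\gamma))+2|Z|-2|Z_i|.\qquad∎$$

**Algorithm.** The procedure $\mathtt{Cut}(J,\mu)$ takes an instance and an integer $\mu\ge0$. Its task is to dominate the family
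$$\mathcal S(J,\mu)=\{Z:\ Z\text{ is a solution of }J\text{ and }2|Z|-\lambda(J)\le\mu\}.$$

**Step 1.** Compute $\lambda=\lambda(J)$. If $\lambda>\mu$, return the empty family.

**Step 2.** If $\lambda=0$, start with $\mathcal R=\{\emptyset\}$, replace $\mathcal R$ by $\mathsf{reduce}(\mathcal R\bullet\{\emptyset,\{v\}\})$ for each $v\in W$ in turn, and return $\mathcal R$.

**Step 3.** Otherwise, decompose $J$ as above. Let $\varepsilon$ be the empty coloring, and set $\mathcal D_0[\varepsilon]=\{\emptyset\}$. For $i=0,\dots,m$ and every coloring $\beta$ of $C_{i+1}$, compute
$$\mathcal D_{i+1}[\beta]=\mathsf{reduce}\Big(\bigcup_\alpha\ \mathcal D_i[\alpha]\bullet\mathtt{Cut}\big(J_i(\alpha\cup\beta),\,\mu-\lambda\big)\bullet\{\beta^{-1}(0)\setminus C_i\}\Big),\tag{1}$$
where $\alpha$ ranges over the colorings of $C_i$ that agree with $\beta$ on $C_i\cap C_{i+1}$. Return $\mathcal D_{m+1}[\varepsilon]$.

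**Correctness.**

**Lemma 6.** *$\mathtt{Cut}(J,\mu)$ returns a family of independent solutions of $J$ that dominates $\mathcal S(J,\mu)$.*

*Proof.* We use induction on $\mu$. Every solution has $2|Z|-\lambda\ge\lambda$, so Step 1 is correct. In Step 2 all subsets of $W$ are solutions, and $\mathcal R$ dominates them by Observation 1.

Consider Step 3. By Lemma 4(a), the sets $C_{i+1}\setminus C_i$ partition $C$, and a sequence of colorings of $C_0,\dots,C_{m+1}$ in which consecutive ones agree is the same as a coloring $\gamma$ of $C$. If $\mathsf{reduce}$ were omitted from (1), the output would therefore be
$$\mathcal E=\bigcup_\gamma\ \{\gamma^{-1}(0)\}\bullet\mathtt{Cut}(J_0(\gamma),\mu-\lambda)\bullet\dots\bullet\mathtt{Cut}(J_m(\gamma),\mu-\lambda).$$
By Observation 1, the actual output is a subfamily of $\mathcal E$ that dominates $\mathcal E$.

By induction and Lemma 5(i), the members of $\mathcal E$ are independent solutions. By induction and Observation 1, $\mathcal E$ dominates the family given by the same expression with $\mathcal S$ in place of $\mathtt{Cut}$. By Lemma 5, that family contains every independent member of $\mathcal S(J,\mu)$ of size at most $\rho$. The other members of $\mathcal S(J,\mu)$ complete no set. ∎

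**Time analysis.** Let $K=(h+1)^4$. Since $|C_i\cup C_{i+1}|\le4\lambda$, Step 3 makes at most $K^\lambda$ recursive calls for each $i$. We claim that at most $|W|K^\mu$ calls in the recursion tree of $\mathtt{Cut}(J,\mu)$ reach Step 3. If the root does not, there are none. Otherwise, by induction and because $C\ne\emptyset$, their number is at most
$$1+\sum_{i=0}^mK^\lambda\cdot|W_i|K^{\mu-\lambda}\ \le\ 1+(|W|-1)K^\mu\ \le\ |W|K^\mu .$$
Each of these calls has at most $(n+1)K^\mu$ children, and every returned family and table entry has at most $2^\rho$ sets. By Proposition 2, the total time is $K^{O(\mu)}2^{O(\rho)}n^{O(1)}$.

*Proof of Theorem 3.* Let $J$ be the graph $G$ with the terminals precolored by distinct colors from $[h]$. Its solutions are the multiway cuts for $T$, so $\mathcal F(G,T,k)\subseteq\mathcal S(J,2k)$. Let $\mathcal F'$ consist of the $k$-sets returned by $\mathtt{Cut}(J,2k)$. There are at most $\binom{k+q}{k}$ of them, by Proposition 2. A $q$-set is completed exactly by the $k$-sets that fit it, so Lemma 6 gives $\mathcal F'\subseteq^q_{\rm rep}\mathcal F(G,T,k)$. With $\mu=2k$ and $\rho=k+q$, the running time is $h^{O(k)}2^{O(q)}n^{O(1)}$. ∎

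## 4 Odd Cycle Transversal

An *odd cycle transversal* is a vertex set whose deletion leaves a bipartite graph. As observed in [1], the reduction of Reed, Smith and Vetta [11] carries an algorithm for independent $(s,t)$-cuts over to this problem.

**Corollary 7.** *Given a graph $G$ and a represented matroid on $V(G)$, one can decide deterministically in time $2^{O(k)}n^{O(1)}$ whether $G$ has an independent odd cycle transversal of size at most $k$.*

*Proof.* We may assume $k\le r$. In time $2^{O(k)}n^{O(1)}$, the algorithm of [11] finds an odd cycle transversal $O$ with $|O|\le k$, or shows that there is none. Fix a proper 2-coloring $c$ of $G-O$. Guess, in at most $3^k$ ways, the part $Y\subseteq O$ of the solution and a proper 2-coloring $g$ of $G[O\setminus Y]$.

Add new vertices $s$ and $t$ to $G-O$. For each edge $uv$ with $u\in O\setminus Y$ and $v\notin O$, join $v$ to $s$ if $c(v)\neq g(u)$, and to $t$ otherwise. Let $Z\subseteq V(G)\setminus O$. On each component of $G-O-Z$, a proper 2-coloring equals either $c$ or its opposite. Hence $g$ extends properly to $G-Y-Z$ if and only if $Z$ is an $(s,t)$-cut in the new graph. Apply Theorem 3 with $q=|Y|$ and every cut size up to $k-|Y|$, and accept if some returned set fits $Y$. ∎

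## 5 Vertex Multiway Cut

In view of Theorem 3, it remains to bound the number of terminals. A standard high-degree argument does this; compare the quadratic bound of Razgon [10].

Let $X$ be the set of vertices $v\notin T$ from which there are $k+2$ paths to distinct terminals that pairwise share only $v$. It can be found with one maximum flow computation per vertex. Let $T'$ be the set of terminals that share a component of $G-X$ with another terminal.

**Lemma 8.** *If $Z$ is a multiway cut for $T$ with $|Z|\le k$, then $X\subseteq Z$ and $|T'|\le k(k+1)$.*

*Proof.* If $v\in X\setminus Z$, then $Z$ misses two of the $k+2$ paths from $v$, and these connect two terminals. So $X\subseteq Z$.

From each $t\in T'$, follow a path in $G-X$ towards another terminal, and stop at its first vertex in $Z$. Apart from their last vertices, the resulting paths lie in different components of $G-Z$. They end in $Z\setminus X$, so at most $k+1$ of them end at the same vertex. ∎

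We obtain the multiway cut theorem of [1, Section 5].

**Theorem 9.** *GIMC can be solved deterministically in time $2^{O(k\log k)}\cdot2^{O(q)}\cdot n^{O(1)}$.*

*Proof.* If $|X|>k$ or $|T'|>k(k+1)$, return the empty family, which is correct by Lemma 8. Otherwise, the same lemma and the definition of $T'$ give
$$\mathcal F(G,T,k)=\{X\}\bullet\mathcal F(G-X,\,T',\,k-|X|).$$
Apply Theorem 3 to $G-X$ and $T'$, with undeletable set $Q\setminus X$ and parameters $k-|X|$ and $q+|X|$. This leaves $\rho$ unchanged, so the output $\mathcal R$ is a dominating subfamily of the second factor. By Observation 1 and Proposition 2, $\mathsf{reduce}(\{X\}\bullet\mathcal R)$ is the required family. The time bound follows from $|T'|\le k(k+1)$. ∎

## 6 Conclusion

We obtained both cut theorems of [1] from one elementary decomposition, with better running times. The variants mentioned in [1] follow in the same way. For edge deletion, subdivide every edge and put the original vertices into $Q$. For minimum-weight solutions, require in the definition of domination that the replacing set be no heavier, and let $\mathsf{reduce}$ keep a minimum-weight basis as in [4].

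The factor $\log k$ in Theorem 9 comes only from guessing one of $O(k^2)$ colors for each boundary vertex. Whether Independent Multiway Cut can be solved in time $2^{O(k)}n^{O(1)}$ for an unbounded number of terminals remains open.
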